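\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Superrigidity for the Thompson groups of $k$-monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lawson and Vdovina attached a Thompson-like group $\G(S)$ to each aperiodic one-vertex higher rank graph, or $k$-monoid, $S$, and left open the question of when two of these groups are isomorphic. We answer it for two large classes of rigid $k$-monoids. If $S$ is faithful, then every isomorphism onto $\G(S)$ from the group of another rigid monoid comes, up to an inner automorphism, from a unique isomorphism of monoids. If $S$ is the monoid of a locally primitive lattice in a product of trees, acting faithfully on each tree, then $\G(S)$ again determines $S$ among rigid monoids, and it determines the lattice. We deduce that the $2$-monoids with alphabets of sizes $m$ and $n$ give $(mn)^{(1-o(1))mn}$ pairwise non-isomorphic groups, where the exponent is best possible. When $m-1$ and $n-1$ are coprime, all these groups are simple, acyclic and of type $F_\infty$, and they all have the same associated $C^{\ast}$-algebra.
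\end{abstract}
\maketitle

\section{Introduction}

In this paper, we study the isomorphisms between the groups $\G(S)$ that Lawson and Vdovina \cite{LV} constructed from $k$-monoids. Free monoids yield the Higman--Thompson groups $G_{n,1}$, and direct powers of the free monoid of rank two yield Brin's groups \cite{Brin}. A general $k$-monoid is specified by $k$ alphabets together with a table of commutation relations. The isomorphism question left open in \cite{LV} asks how much of this table can be recovered from the abstract group. We shall show that very often all of it can.

We work with the rigid $k$-monoids of \cite[Section~11]{LV}; the definitions are in Sections~2 and~3. Such a monoid embeds in a group $\Gamma(S)$ acting on a product of $k$ trees. We call $S$ \emph{faithful} if no non-trivial element of $\Gamma(S)$ acts trivially on all the trees but one.

\begin{theorem}\label{A}
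Let $S$ be a faithful rigid $k$-monoid and let $S'$ be any rigid $l$-monoid. Then every isomorphism $\G(S')\to\G(S)$ is induced by a unique isomorphism of monoids $S'\to S$, followed by an inner automorphism. In particular, $\G(S')\cong\G(S)$ if and only if $S'\cong S$, and $\operatorname{Out}(\G(S))$ is the finite group $\operatorname{Aut}(S)$.
\end{theorem}

There are at most $(mn)!$ different $2$-monoids with alphabets of sizes $m$ and $n$. On a logarithmic scale, the faithful ones are just as numerous, and this allows us to count the groups.

\begin{theorem}\label{B}
The number of isomorphism classes of groups $\G(S)$, where $S$ is an aperiodic $2$-monoid with alphabets of sizes $m$ and $n$, is $(mn)^{(1-o(1))mn}$ as $\min(m,n)\to\infty$.
\end{theorem}

The second class of examples comes from lattices. A group $\Delta$ acting simply transitively on the vertices of a product of $k$ trees gives a rigid $k$-monoid $S(\Delta)$ whose letters are the oriented edges at a vertex.

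\begin{theorem}\label{C}
Let $k\geq2$ and suppose that $\Delta$ acts faithfully on each tree. Then $\G(S(\Delta))$ determines $\Delta$ up to isomorphism among such lattices. If, in addition, $\Delta$ is locally primitive and $S'$ is any rigid $l$-monoid, then $\G(S')\cong\G(S(\Delta))$ if and only if $S'\cong S(\Delta)$.
\end{theorem}

These results rest on a theorem about all rigid monoids. It involves a quotient $Q(S)$ of $\Gamma(S)$ which equals $\Gamma(S)$ when $S$ is faithful and equals $\Delta$ in the situation of Theorem~\ref{C}.

\begin{theorem}\label{D}
Let $S$ be a rigid $k$-monoid and $S'$ a rigid $l$-monoid with $\G(S')\cong\G(S)$. Then $k=l$, the alphabets of $S$ and $S'$ have the same sizes up to order, and $Q(S')\cong Q(S)$.
\end{theorem}

The closest earlier classifications concern direct products. Brin \cite{Brin}, Bleak and Lanoue \cite{BL}, and Dicks and Mart\'{\i}nez-P\'erez \cite{DM} treated the groups $nV$ and their relatives, and Matui \cite{Matui16} treated products of shifts of finite type. Elliott \cite{Elliott} computed $\operatorname{Out}(nV)$, which is infinite, by showing that automorphisms split as products. For higher rank graphs that are not products, Lawson, Sims and Vdovina \cite{LSV} distinguished groups using homological invariants. Such invariants cannot give the theorems above. If $m-1$ and $n-1$ are coprime, the groupoid homology vanishes \cite{FKPS}, so every group in Theorem~\ref{B} is acyclic \cite{Li2} and hence simple by \cite[Section~10]{LV}. All of them are of type $F_\infty$ \cite{Li1}, and the $C^\ast$-algebra is always $\mathcal{O}_2$ \cite{Evans}.

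Our results are analogues of the rigidity theorem of Burger, Mozes and Zimmer \cite{BMZ} for lattices in products of trees, but we do not use that theorem. We start from the reconstruction theorem of Rubin and Matui, which turns an isomorphism of groups into a homeomorphism of Cantor spaces. The main step is to show that this homeomorphism is locally a product. When $k\geq2$, the cocycle it defines can then be read off from different coordinates, and comparing them turns the cocycle into a homomorphism.

Section~2 collects definitions and quoted results. Section~3 describes $\G(S)$ in terms of trees and defines $Q(S)$. Section~4 proves the local product structure. Theorems~\ref{D}, \ref{A} and \ref{C} are proved in Sections~5, 6 and 7, respectively. In Section~8, we construct faithful monoids and prove Theorem~\ref{B}. Section~9 describes the limits of these results.

\section{Some terminology and notation}

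A \emph{$k$-monoid} is a monoid $S$ with a homomorphism $d=(d_1,\dots,d_k)\colon S\to\mathbb{N}^k$ such that, whenever $d(s)=\mathbf m+\mathbf n$, there is a unique factorization $s=ab$ with $d(a)=\mathbf m$ and $d(b)=\mathbf n$. The elements of the alphabet $X_i=d^{-1}(\mathbf e_i)$ are the \emph{letters of colour $i$}. We put $n_i=|X_i|$ and always assume that $2\leq n_i<\infty$. We write $\mathbf 1=(1,\dots,1)$.

The monoid $S$ is presented by its letters and the relations $xy'=yx'$ that hold in it, where $x,x'\in X_i$, $y,y'\in X_j$ and $i\neq j$. Each element is uniquely a product $u_1\cdots u_k$ with $u_i\in X_i^\ast$. Hence a homomorphism of $k$-monoids that is bijective on each alphabet is an isomorphism.

We say that $S$ is \emph{rigid} if each pair $(x,y)$, and also each pair $(x',y')$, occurs in exactly one such relation. Let $s_i\in X_i^\ast$ be the prefix of $s$ of length $d_i(s)$. If $S$ is rigid, then $s\mapsto(s_1,\dots,s_k)$ is a bijection from $S$ to $\prod_iX_i^\ast$, and the same holds for suffixes \cite[Section~11]{LV}. Two distinct letters of a rigid monoid have a common right multiple exactly when their colours differ. Thus isomorphisms of rigid monoids preserve $d$, up to renumbering the colours.

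The monoid $S$ acts on the Cantor space $S^\infty$ of $k$-tilings. Rigid monoids are aperiodic. For aperiodic $S$, the groupoid $\mathcal G(S)$ is the groupoid of germs of the maps $bw\mapsto aw$, where $a,b\in S$ and $w\in S^\infty$. It is Hausdorff, effective and minimal. The group $\G(S)$ consists of the homeomorphisms of $S^\infty$ all of whose germs lie in $\mathcal G(S)$. See \cite[Sections~10 and~11]{LV} for these facts. The following is a case of \cite[Section~3]{Matui15}, which builds on \cite{Rubin}.

\begin{theorem}\label{spatial}
Let $S$ and $S'$ be aperiodic. Every isomorphism $\G(S')\to\G(S)$, and every isomorphism between their commutator subgroups, is conjugation by a unique homeomorphism $h\colon (S')^\infty\to S^\infty$. This homeomorphism carries $\mathcal G(S')$ onto $\mathcal G(S)$.
\end{theorem}

We shall use three standard facts about trees \cite{CM,Serre}. A group with a finite orbit fixes a vertex or the midpoint of an edge. Finitely many subtrees that meet pairwise have a common vertex. Finally, for automorphisms $g$ that preserve an orientation of the edges, let $\ell(g)$ be the translation length and let $C(g)$ be the axis or fixed subtree. Then $\ell(gg')>\ell(g)+\ell(g')$ whenever $C(g)$ and $C(g')$ are disjoint.

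\section{The trees of a rigid $k$-monoid}

Let $S$ be a rigid $k$-monoid and let $\Gamma=\Gamma(S)$ be the group defined by the presentation of $S$. Let $F_i$ be the subgroup generated by $X_i$. The next result is well known.

\begin{proposition}\label{trees}
The group $F_i$ is free on $X_i$. Its action on its directed Cayley tree $T_i$ extends to an action of $\Gamma$ that preserves the directions of edges, and in which the letters of the other colours fix the base vertex $o_i$. The action of $\Gamma$ on the vertices of $T_1\times\dots\times T_k$ is simply transitive.
\end{proposition}
\begin{proof}
Form the one-vertex cube complex with a cube for each $s\in S$ such that $d(s)\leq\mathbf 1$. Its fundamental group is $\Gamma$. A corner of the cube $s$ is a factorization $s=ab$. The edges at that corner are the last letters of $a$ and the first letters of $b$, one of each colour occurring in $s$. By rigidity, each choice of such letters occurs exactly once. Thus the link of the vertex is the join of the $k$ sets $X_i\sqcup X_i^{-1}$, and so the universal cover is a product of $k$ trees \cite{BM2,Wise,RSV}. Opposite edges of a square have the same colour and direction, so the deck group preserves the factors and their directions. The remaining claims follow by lifting the loops of each colour at the base vertex.
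\end{proof}

It follows that the stabilizer $K_i$ of $o_i$ is generated by the letters whose colour is not $i$, that $F_i=\bigcap_{j\neq i}K_j$, and that each element of $\Gamma$ is uniquely a product $g_1\cdots g_k$ with $g_i\in F_i$. Since $so_i=s_io_i$ for $s\in S$, we may identify $S$ with the set of $g\in\Gamma$ such that each geodesic from $o_i$ to $go_i$ is directed. The map $d$ extends to $\Gamma$. Give the vertices of $T_i$ integer \emph{heights} that increase by one along each edge, with $o_i$ at height $0$. Then $g\in\Gamma$ raises all heights by $d_i(g)$.

For a vertex $v$ of $T_i$, let $O(v)$ be the set of ends of directed rays starting at $v$. Since $n_i\geq2$, the convex hull of $O(v)$ is the union of these rays, and $v$ is its only source. Thus \emph{$O(v)$ determines $v$}. Put
$$\Omega_i=O(o_i)=X_i^\omega\qquad\text{and}\qquad\Omega=\Omega_1\times\dots\times\Omega_k.$$
The sets $O(v)$ contained in $\Omega_i$ are the usual \emph{cylinders}. Restricting a $k$-tiling to the coordinate axes identifies $S^\infty$ with $\Omega$. The action of $S$ becomes the diagonal action on ends, and $s\Omega=\prod_iO(so_i)$.

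The \emph{domain} of $g\in\Gamma$ is the clopen set $\Omega\cap g^{-1}\Omega$, which is a product of subsets of the $\Omega_i$. Suppose that $p$ lies in it. Choose $b\in S$ such that each $bo_i$ is far along the ray to $p_i$. Then $a=gb\in S$, so $g=ab^{-1}$ and $p\in b\Omega$. Hence $\mathcal G(S)$ is the groupoid of germs of the elements of $\Gamma$ on their domains.

For $p,q\in\Omega$, let $\delta_i(p,q)\in\mathbb N\cup\{\infty\}$ be the length of the longest common prefix of $p_i$ and $q_i$, and put $\delta=(\delta_1,\dots,\delta_k)$. If $p_i\neq q_i$, then $\delta_i(p,q)$ is the height of the lowest vertex on the line joining these ends. Therefore
\begin{equation}\label{shift}
\delta(gp,gq)=\delta(p,q)+d(g)\quad\text{for all $p,q$ in the domain of $g$.}
\end{equation}

The following lemma is a form of a familiar property of reversible automata; compare \cite{SVV}.

\begin{lemma}\label{germ}
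If $g\in\Gamma$ fixes a non-empty open subset of $\Omega_i$ pointwise, then $g$ acts trivially on $T_i$.
\end{lemma}
\begin{proof}
The element $g$ fixes some $O(v)$ pointwise, and so it fixes $v$. After conjugating, we may assume that $g$ lies in the pointwise stabilizer $E\leq K_i$ of $\Omega_i$. Clearly $K_i$ normalizes $E$. Let $x\in X_i$. Then $x^{-1}Ex\subseteq E$. Since $x$ fixes $o_j$ for $j\neq i$, conjugation by $x$ does not change the distance by which an element moves $o_j$. Only finitely many elements of $E$ have given values of these distances, and so $x^{-1}Ex=E$. Thus $E$ is a normal subgroup of $\Gamma$ that fixes a vertex of $T_i$. It therefore fixes them all.
\end{proof}

In particular, an element of $\Gamma$ is determined by its germ at any point of its domain.\\

\noindent{\bf Definition.} Let $N_i\leq F_i$ be the normal subgroup of $\Gamma$ consisting of the elements that act trivially on $T_j$ for every $j\neq i$. Put
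$$Q(S)=\Gamma/N_1\cdots N_k.$$
We use a bar to denote images in $Q(S)$. The monoid $S$ is \emph{faithful} if every $N_i$ is trivial.\\

A free monoid is never faithful. A rigid $2$-monoid is a bireversible automaton, and it is faithful when both this automaton and its dual generate free groups freely.

\section{Isomorphisms are locally products}

Let $S$ be a rigid $k$-monoid and $S'$ a rigid $l$-monoid. Objects attached to $S'$ carry a prime, except for $d$ and $\delta$. Let $h\colon\Omega'\to\Omega$ be a homeomorphism that carries $\mathcal G(S')$ onto $\mathcal G(S)$. Say that $p$ and $q$ are \emph{$r$-close} if $\delta(p,q)\geq r\mathbf 1$, and put $I(p,q)=\{i\colon p_i\neq q_i\}$.

\begin{lemma}\label{box}
There is an integer $r$ such that, for all $p,q,q^\ast\in\Omega'$,
$$\delta(p,q^\ast)\geq\delta(p,q)\geq r\mathbf 1\quad\Longrightarrow\quad I(hp,hq^\ast)\subseteq I(hp,hq).$$
\end{lemma}
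\begin{proof}
It is enough to treat one colour $j$ of $S$ at a time. Define $\sigma\colon\Omega\to\Omega$ by $\sigma(w)=x^{-1}w$, where $x$ is the first letter of $w_j$. This map acts on the $j$th coordinate as the shift. Put $\tau=h^{-1}\sigma h$.

By compactness, there is an $r_0$ such that, on each class of $r_0$-close points of $\Omega'$, the map $\tau$ is given by a single element of $\Gamma'$ and the first letter of the $j$th coordinate of $h$ is constant. Choose $r_1$ so that $h^{-1}$ takes $r_1$-close points to $r_0$-close points. Then choose $r$ so that $h$ takes $r$-close points to $r_1$-close points.

Let $p,q,q^\ast$ satisfy the hypothesis, and suppose that $(hp)_j=(hq)_j$. By \eqref{shift}, we have $\delta(\sigma^nhp,\sigma^nhq)=\delta(hp,hq)\geq r_1\mathbf 1$ for all $n$. Hence $\tau^np$ and $\tau^nq$ are $r_0$-close for all $n$. We claim that
$$\delta(\tau^np,\tau^nq^\ast)\geq\delta(\tau^np,\tau^nq)$$
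for all $n$. If this holds for $n$, then the three points are $r_0$-close, so $\tau$ acts on them by the same element of $\Gamma'$. By \eqref{shift}, it adds the same vector to both sides. This proves the claim by induction.

It follows that $\tau^np$ and $\tau^nq^\ast$ are always $r_0$-close. So the $j$th coordinates of $\sigma^nhp$ and $\sigma^nhq^\ast$ begin with the same letter for every $n$. That is, $(hp)_j=(hq^\ast)_j$.
\end{proof}

\noindent{\bf Definition.} Suppose that $k=l$. A \emph{product embedding} is a map $H=H_1\times\dots\times H_k\colon\Omega'\to\Omega$, where each $H_i$ is a homeomorphism of $\Omega_i'$ onto a clopen subset $W_i$ of $\Omega_i$, such that $H$ carries $\mathcal G(S')$ onto the restriction of $\mathcal G(S)$ to $H(\Omega')$.

\begin{proposition}\label{split}
We have $k=l$. After renumbering the colours of $S'$, there is an $s\in S'$ such that $h\circ s$ is a product embedding.
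\end{proposition}
\begin{proof}
Fix $p\in\Omega'$. For each $J\subseteq\{1,\dots,l\}$, choose a point $q_J$ that is $r$-close to $p$ and satisfies $I(p,q_J)=J$, in such a way that $f(J)=I(hp,hq_J)$ has the fewest elements possible. If $q$ is near enough to $p$ and $I(p,q)\subseteq J$, then $\delta(p,q)\geq\delta(p,q_J)$. Lemma~\ref{box} then gives $I(hp,hq)\subseteq f(J)$, with equality if $I(p,q)=J$ by minimality. Hence
$$I(hp,hq)=f(I(p,q))\quad\text{for all $q$ near $p$.}$$
Every $J$ occurs as $I(p,q)$ with $q$ arbitrarily near $p$. It follows that $f$ preserves inclusions, and that the map constructed in the same way from $h^{-1}$ at $hp$ is its inverse. So $f$ is an isomorphism of Boolean lattices. Thus $k=l$ and $f$ is induced by a bijection of colours.

For a bijection $\pi$ of colours and $n\in\mathbb N$, let $B(n,\pi)$ be the set of $p\in\Omega'$ such that
$$p_i=q_i\ \Longrightarrow\ (hp)_{\pi(i)}=(hq)_{\pi(i)}$$
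for every $i$ and every $q$ that is $n$-close to $p$. We have just shown that these sets cover $\Omega'$. They are also closed: if $p$ is a limit of points $p^\nu\in B(n,\pi)$ and $q_i=p_i$, apply the condition at $p^\nu$ to the point obtained from $q$ by replacing $q_i$ with $p^\nu_i$, and pass to the limit.

By Baire's theorem, some $B(n,\pi)$ contains a set $s\Omega'$ with $d(s)\geq n\mathbf 1$. On this set, $(hp)_{\pi(i)}$ depends only on $p_i$. Renumber so that $\pi$ is the identity. Then $h\circ s$ is a product of continuous maps. They are injective and have open images because the same is true of $h\circ s$.
\end{proof}

Composites of product embeddings are product embeddings, and each $t\in S$ is a product embedding of $\Omega$ in itself. Given $H\colon\Omega'\to\Omega$, we may choose $t\in S$ with $t\Omega\subseteq H(\Omega')$. Then $H^{-1}\circ t\colon\Omega\to\Omega'$ is a product embedding in the opposite direction.

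\section{The group $Q(S)$ as an invariant}

Let $H\colon\Omega'\to\Omega$ be a product embedding. For $g\in\Gamma'$ and $p$ in its domain, there is a unique $c(g,p)\in\Gamma$ such that $H\circ g=c(g,p)\circ H$ near $p$. Uniqueness gives $c(g'g,p)=c(g',gp)c(g,p)$ whenever the right-hand side is defined. Taking coordinates, we also have
\begin{equation}\label{coord}
H_j\circ g=c(g,p)\circ H_j\quad\text{near $p_j$, for every $j$.}
\end{equation}

\begin{lemma}\label{hom}
There is a unique homomorphism $\phi_H\colon Q(S')\to Q(S)$ such that $\phi_H(\bar g)=\overline{c(g,p)}$ whenever $c(g,p)$ is defined. It is an isomorphism.
\end{lemma}
\begin{proof}
Suppose that $p$ and $q$ lie in the domain of $g$ and differ only in coordinate $i$. By \eqref{coord}, for each $j\neq i$ the element $c(g,p)^{-1}c(g,q)$ fixes a neighbourhood of $H_j(p_j)$ pointwise. It therefore lies in $N_i$, by Lemma~\ref{germ}. The domain of $g$ is a product, so $\overline{c(g,p)}$ does not depend on $p$. Thus $a\mapsto\overline{c(a,p)}$ is a homomorphism $S'\to Q(S)$. It extends to a homomorphism $\psi\colon\Gamma'\to Q(S)$. Writing $g=ab^{-1}$ with $p\in b\Omega'$, we get $\psi(g)=\overline{c(g,p)}$ in general.

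Next we show that $\psi$ kills $N_i'$. Let $g=g_n\cdots g_1\in N_i'$, where each $g_\nu$ is a letter of colour $i$ or the inverse of one. Each $g_\nu$ has non-empty domain and permutes $\Omega_j'$ for $j\neq i$. So we can choose points $p^\nu$ in the domain of $g_\nu$ such that $p^{\nu+1}$ and $g_\nu p^\nu$ agree outside coordinate $i$. Put $c=c(g_n,p^n)\cdots c(g_1,p^1)$. For $j\neq i$, equation \eqref{coord} gives $c\circ H_j=H_j\circ g=H_j$ near $p^1_j$. Hence $c\in N_i$ and $\psi(g)=\bar c=1$. This defines $\phi_H$, which is unique because $S'$ generates $\Gamma'$.

The assignment $H\mapsto\phi_H$ respects composition, and $\phi_t$ is conjugation by $\bar t$ for $t\in S$. Put $H^\ast=H^{-1}\circ t$ as at the end of Section~4. Then $\phi_H\phi_{H^\ast}$ is an inner automorphism. So $\phi_H$ is surjective and $\phi_{H^\ast}$ is injective. The surjectivity statement applies to every product embedding, including $H^\ast$. Hence $\phi_{H^\ast}$ is bijective, and so is $\phi_H$.
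\end{proof}

\begin{lemma}\label{sizes}
We have $n_i'=n_i$ for every $i$.
\end{lemma}
\begin{proof}
For a clopen set $U\subseteq\Omega_i$, let $[U]$ be the number of parts in a partition of $U$ into cylinders, taken modulo $n_i-1$. This is well defined and additive. It is preserved by every homeomorphism between clopen sets that is locally given by elements of $\Gamma$.

Any two cylinders of $\Omega_i'$ are related by an element $vu^{-1}$ with $u,v\in(X_i')^\ast$. By \eqref{coord}, their images under $H_i$ have the same class, say $\kappa$. Dividing one cylinder into $n_i'$ smaller ones gives $(n_i'-1)\kappa=0$. On the other hand, $W_i$ contains a cylinder, which has class $1$ and is the image of a disjoint union of cylinders. So $\kappa$ generates $\mathbb Z/(n_i-1)$, and $n_i-1$ divides $n_i'-1$. A product embedding in the opposite direction gives the converse.
\end{proof}

Theorem~\ref{spatial}, Proposition~\ref{split} and these two lemmas prove Theorem~\ref{D}. In particular, among rigid monoids only the expected ones yield Brin's groups.

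\begin{corollary}
If $S$ is a finite direct product of free monoids, $S'$ is rigid and $\G(S')\cong\G(S)$, then $S'\cong S$.
\end{corollary}
\begin{proof}
The group $Q(S')\cong Q(S)$ is trivial. Uniqueness of factorization in $F_1'\cdots F_k'$ gives $F_i'=N_i'$. These normal subgroups intersect trivially in pairs, so they commute. Thus $S'$ is a product of free monoids, whose ranks agree with those for $S$.
\end{proof}

We shall need one further property of $\phi_H$. Observe that $Q(S)/\bar K_i$ is a quotient of the vertex set $\Gamma/K_i$ of $T_i$.

\begin{lemma}\label{bounded}
The group $\phi_H(\bar K_i')$ has a finite orbit on $Q(S)/\bar K_i$.
\end{lemma}
\begin{proof}
The group $K_i'$ acts on $\Omega_i'$ and permutes the cylinders of each length. Transport this action to $W_i$ by $H_i$, and denote it by $\ast$. Let $y$ be a letter of $S'$ whose colour is not $i$, or the inverse of one. By \eqref{coord}, $y$ acts on $W_i$ locally by elements $c(y,p)$. By compactness, there is an $r$ such that each of these finitely many $y$ acts by a single element $c(y,p)$ on each set $H_i(U)$, where $U$ is a cylinder of length $r$.

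Choose a cylinder $O(v)$ inside one of these sets. For every $g\in K_i'$, the set $g\ast O(v)$ again lies inside one of them. Induction on the length of $g$ therefore gives $g\ast O(v)=O(cv)$ for some $c\in\Gamma$ with $\bar c=\phi_H(\bar g)$. The clopen set $H_i^{-1}(O(v))$ has only finitely many translates under $K_i'$, and $O(cv)$ determines $cv$. Hence only finitely many vertices $cv$ arise, and the image of $v$ has a finite orbit.
\end{proof}

\section{Faithful $k$-monoids}

In this section, we prove Theorem~\ref{A}. Let $S$ be faithful, let $h$ implement a given isomorphism $\G(S')\to\G(S)$, and let $H=h\circ s$ be the product embedding of Proposition~\ref{split}. Since $Q(S)=\Gamma$, Lemma~\ref{hom} gives a homomorphism $\psi\colon\Gamma'\to\Gamma$ such that
$$H\circ t=\psi(t)\circ H\quad\text{on the whole of $\Omega'$, for every $t\in S'$.}$$

\begin{lemma}\label{degree}
We have $d(\psi(t))=d(t)$ for all $t\in S'$.
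\end{lemma}
\begin{proof}
Let $\mu_i$ be the uniform measure on $\Omega_i$. If $U$ and $gU$ are clopen subsets of $\Omega_i$, then $\mu_i(gU)=n_i^{-d_i(g)}\mu_i(U)$. If $y$ is a letter of $S'$ whose colour is not $i$, then $\psi(y)W_i=W_i$, and so $d_i(\psi(y))=0$.

For the letters of colour $i$, we have $W_i=\bigsqcup_{x\in X_i'}\psi(x)W_i$. Hence
$$\sum_{x\in X_i'}n_i^{-d_i(\psi(x))}=1.$$
Each term is less than $1$, and so is at most $1/n_i$. There are $n_i$ terms by Lemma~\ref{sizes}. Thus $d_i(\psi(x))=1$ for every $x\in X_i'$.
\end{proof}

\begin{lemma}\label{axis}
For $t\in S'$, the translation length of $\psi(t)$ on $T_i$ is $d_i(t)$. If $d_i(t)>0$, then $t$ has a unique fixed point $\xi\in\Omega_i'$, and $\psi(t)$ translates forwards along a directed axis whose forward end is $H_i(\xi)$.
\end{lemma}
\begin{proof}
If $d_i(t)=0$, then $t\in K_i'$. By Lemma~\ref{bounded}, $\psi(t)$ has a finite orbit on $T_i$, and so its translation length is zero.

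If $d_i(t)>0$, then $t$ is a strict contraction of $\Omega_i'$ and has a unique fixed point $\xi$. The element $\psi(t)$ fixes the end $H_i(\xi)$ of a directed ray, and it raises heights by $d_i(t)$ by Lemma~\ref{degree}. It therefore moves a subray forwards by $d_i(t)$. The axis is the union of the translates of this subray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{axis}, translation length on $T_i$ is additive on $\psi(S')$. So the subtrees $C(\psi(x))$ of $T_i$, as $x$ runs over all the letters of $S'$, meet pairwise. They therefore have a common vertex $v_i$. Choose $g\in\Gamma$ with $go_i=v_i$ for every $i$, and put $\alpha(t)=g^{-1}\psi(t)g$.

Let $x\in X_i'$. Then $\alpha(x)$ fixes $o_j$ for $j\neq i$, and it moves $o_i$ forwards along one edge. Hence $\alpha(x)\in X_i$. The map $\alpha\colon X_i'\to X_i$ is injective because the sets $\psi(x)W_i$ are disjoint, and it is then bijective by Lemma~\ref{sizes}. Thus $\alpha\colon S'\to S$ is an isomorphism. Let $\alpha_\ast\colon\Omega'\to\Omega$ be the homeomorphism it induces.

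If $d(t)\geq\mathbf 1$, then $t$ has a unique fixed point in $\Omega'$. By Lemma~\ref{axis}, the maps $H$ and $g\circ\alpha_\ast$ agree there. This fixed point lies in $t\Omega'$, so such points are dense, and $H=g\circ\alpha_\ast$. Near any point of $\Omega'$ we have $h\circ s=\gamma\circ h$ for some $\gamma\in\Gamma$, and so $h=\gamma^{-1}g\circ\alpha_\ast$ there. Therefore $h\circ\alpha_\ast^{-1}\in\G(S)$. This proves existence.

For uniqueness, let $\beta$ be an automorphism of $S$ that induces an inner automorphism of $\G(S)$. Then $\beta_\ast\in\G(S)$, by the uniqueness in Theorem~\ref{spatial}. So $\beta_\ast$ agrees with some $\gamma\in\Gamma$ on some set $a\Omega$ with $a\in S$. Since $\beta(a)\circ\beta_\ast=\beta_\ast\circ a$, the map $\beta_\ast$ is given on all of $\Omega$ by the element $\beta(a)^{-1}\gamma a$. This element preserves each $O(o_i)$, so it fixes each $o_i$ and is trivial. Hence $\beta_\ast$ is the identity, and so is $\beta$.
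\end{proof}

\section{The monoid of a lattice}

Let $k\geq2$ and let $R_1,\dots,R_k$ be regular trees of finite degrees $n_i\geq3$, with base vertices $z_i$. Let $\Delta$ be a group that acts on each $R_i$, and acts simply transitively on the vertices of their product. Let $A_i$ be the set of elements that move $z_i$ to a neighbour and fix the other $z_j$. Then $A_i^{-1}=A_i$. Write $\Delta_i$ for the stabilizer of $z_i$. We say that $\Delta$ is \emph{locally primitive} if each $\Delta_i$ is primitive on the neighbours of $z_i$.\\

\noindent{\bf Definition.} An element of $S(\Delta)$ is a $k$-tuple $u$ of finite walks, where $u_i$ is a walk in $R_i$ starting at $z_i$ and backtracking is allowed. Let $\theta(u)\in\Delta$ be the element that takes $(z_1,\dots,z_k)$ to the tuple of endpoints. In the product $uv$, the $i$th walk is $u_i$ followed by $\theta(u)v_i$. The tuple of lengths is $d(u)$.\\

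This is a $k$-monoid with alphabets $A_i$. Its relations $xy'=yx'$ are those that hold in $\Delta$, and it is rigid because two edges of different colours at a vertex span a unique square. For this construction, see \cite{LarsenV,LSV}. Put $S=S(\Delta)$, and extend $\theta$ to a surjection $\Gamma\to\Delta$.

\begin{lemma}\label{Qlattice}
If $\Delta$ acts faithfully on each $R_i$, then $\theta$ induces an isomorphism $Q(S)\to\Delta$ that takes $\bar K_i$ onto $\Delta_i$.
\end{lemma}
\begin{proof}
The equivariant map $T_j\to R_j$ given by $go_j\mapsto\theta(g)z_j$ sends the out-neighbours of each vertex bijectively onto the neighbours of its image. It does the same to the in-neighbours. So an element $g\in K_j$ acts trivially on $T_j$ exactly when $\theta(g)$ acts trivially on $R_j$, that is, when $\theta(g)=1$. Hence $N_i=F_i\cap\ker\theta$.

Suppose that $\theta(g_1\cdots g_k)=1$ with $g_i\in F_i$. Then $\theta(g_1)$ fixes $z_1$ as well as the other $z_j$, and so it is trivial. Continuing in this way, we get $\ker\theta=N_1\cdots N_k$. Finally, $\Delta_i$ is generated by the sets $A_j$ with $j\neq i$.
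\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The first claim follows from Theorem~\ref{D} and Lemma~\ref{Qlattice}.

Now suppose that $\Delta$ is locally primitive and that $\G(S')\cong\G(S)$. By Section~5, we have $n_i'=n_i$, and there is a surjection $\psi\colon\Gamma'\to\Delta$ such that $L_i=\psi(K_i')$ has a finite orbit on $R_i$. So $L_i$ fixes a vertex or an edge midpoint $m_i$ of $R_i$. Since $\Gamma'$ is transitive on $\prod_i\Gamma'/K_i'$, the group $\Delta$ is transitive on $\prod_i\Delta/L_i$, and hence on $\prod_i\Delta m_i$.

Let $E$ be the set of $i$ for which $m_i$ is a midpoint. As $\Delta$ is transitive on the vertices and on the edges of each $R_i$, it is transitive on the cubes of the product whose edges have exactly the colours in $E$. There are $\prod_{i\in E}n_i$ such cubes at the base vertex. But a cube has $2^{|E|}$ vertices and $\Delta$ acts freely on vertices, so at most $2^{|E|}$ translates of a cube contain the base vertex. Since $n_i\geq3$, the set $E$ is empty.

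After conjugating $\psi$, we may therefore assume that $L_i\leq\Delta_i$ for every $i$. The natural surjection $\prod_i\Delta/L_i\to\prod_i\Delta/\Delta_i$ goes from a transitive $\Delta$-set to a free one. So it is bijective, and $L_i=\Delta_i$.

Consider $Z_i=\psi(X_i')z_i$. This set has at most $n_i$ elements. It is invariant under $\Delta_i$, because $K_i'$ permutes the out-neighbours of $o_i'$. It is not $\{z_i\}$, because $\psi$ is surjective.

The group $\Delta_i$ is infinite and faithful on $R_i$, so it does not act regularly on the neighbours of $z_i$. In a primitive group that is not regular, a point stabilizer fixes only one point. Thus the pointwise stabilizer of an edge of $R_i$ fixes no adjacent edge. It follows that each orbit of $\Delta_i$ at distance at least $2$ from $z_i$ has more than $n_i$ elements. So $Z_i$ is exactly the set of neighbours of $z_i$.

The elements of $\psi(X_i')$ fix $z_j$ for $j\neq i$. Hence $\psi$ maps $X_i'$ bijectively onto $A_i$. It takes each defining relation of $S'$ to a relation of $\Delta$, and so to a relation of $S(\Delta)$. It therefore induces an isomorphism $S'\to S(\Delta)$.
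\end{proof}

\begin{example}{\em
The Hurwitz quaternion lattices for $k\geq 2$ distinct primes $p_i\equiv1\pmod 4$ satisfy all the hypotheses of Theorem~\ref{C} \cite{BM2,RSV}. They are faithful on each tree, and their local actions contain $\mathrm{PSL}_2(p_i)$ acting on the projective line. A just-infinite lattice is always faithful on each tree, since the kernels have infinite index. So the theorem also applies to the just-infinite lattices with $2$-transitive local actions of Burger and Mozes \cite{BM2} and, with high probability, to the random lattices of Lazarovich, Levcovitz and Margolis \cite{LLM}.}
\end{example}

\section{Constructing faithful monoids}

In this section, $k=2$ and the alphabets are $X$ and $Y$, of sizes $m$ and $n$. We write $o=o_1$. The neighbours of $o$ in $T_1$ are identified with $X\sqcup X^{-1}$. A relation $yx=x^\ast y^\ast$ says that $y$ takes $x$ to $x^\ast$, and that $y^\ast$ takes $x^{-1}$ to $(x^\ast)^{-1}$.

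Our criterion for faithfulness adapts the local-to-global argument of Burger and Mozes \cite[Section~3.3]{BM1} to actions that preserve an orientation.

\begin{lemma}\label{criterion}
Let $S$ be a rigid $2$-monoid with $m\geq6$. Suppose that $Y$ generates $\Sym(X)\times\Sym(X^{-1})$ on the neighbours of $o$. Suppose also that there are $b,q\in Y$ and distinct $a,z\in X$ such that
\begin{enumerate}
\item $b$ fixes every neighbour of $o$, and $bz=zb$;
\item $a^{-1}ba=aba^{-1}=q$, and $q$ acts non-trivially on both $X$ and $X^{-1}$.
\end{enumerate}
Then $N_1$ is trivial.
\end{lemma}
\begin{proof}
Write $\Gamma[v_1,\dots,v_r]$ for the subgroup that fixes the listed vertices of $T_1$ and all their neighbours. Let $v_0,\dots,v_r$ be a geodesic with $r\geq1$. The neighbours of $v_0$ other than $v_1$ form two sets, the out-neighbours and the in-neighbours, each with at least $5$ elements. Let $\Sigma$ be the product of the symmetric groups on these sets and $P$ the product of the alternating groups. Taking commutators with each factor of $P$ shows that
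\begin{itemize}
\item[$(\dagger)$] if $P\leq G\leq\Sigma$, then a normal subgroup of $G$ that acts non-trivially on both sets contains $P$.
\end{itemize}
Call the geodesic \emph{good} if $\Gamma[v_1,\dots,v_r]$ induces a group containing $P$ at $v_0$. We prove by induction on $r$ that every geodesic is good.

If $r\leq2$, the first hypothesis lets us assume that $v_1=o$, that $v_0=a^{\pm1}o$ and, when $r=2$, that $v_2=z^{\pm1}o$. By (1) and (2), $b$ lies in $\Gamma[v_1,\dots,v_r]$ and acts non-trivially on both sets at $v_0$. The group $\Gamma[v_1]$ is normal in the stabilizer of $v_0$ and $v_1$, which induces $\Sigma$. The group $\Gamma[v_1,v_2]$ is normal in $\Gamma[v_1]$. So $(\dagger)$ settles $r=1$ and then $r=2$.

Let $r\geq3$ and put $G=\Gamma[v_1,\dots,v_{r-1}]$. For a neighbour $u$ of $v_{r-1}$, put $G_u=G\cap\Gamma[u]$, which is normal in $G$. Suppose that our geodesic is not good. By $(\dagger)$, $G_{v_r}$ acts trivially on one of the two sets at $v_0$, say $E$. Since $v_{r-1},\dots,v_1$ is good, some element fixes $v_0,\dots,v_{r-1}$ and moves $v_r$ to a different vertex $u$. Conjugating by it shows that $G_u$ also acts trivially on $E$.

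We claim that $G_u$ induces a group containing $P$ at $v_r$. For $1\leq j\leq r-1$, put $C_j=\Gamma[v_{r-1},\dots,v_j]$ and $B_j=C_j\cap\Gamma[u]$. Each $C_j$ induces such a group, by induction. So does $B_{r-1}$, because $v_r,v_{r-1},u$ is good. Now $B_{j+1}$ and $C_j$ are both normal in $C_{j+1}$, and so $[B_{j+1},C_j]\leq B_j$. Since $P$ is perfect, the property passes from $B_{j+1}$ to $B_j$. As $B_1=G_u$, the claim follows.

The group $G/G_{v_r}$ embeds in the group $\Sigma$ at $v_r$. By the claim, $G/G_{v_r}G_u$ is therefore abelian. But $G$ acts on $E$ through this quotient, and it induces at least the alternating group there. This contradiction completes the induction.

Finally, suppose that $1\neq w\in N_1$. We may take $w$ to be cyclically reduced in $F_1$, so that $wo$ lies on the geodesic from $o$ to $w^2o$. If $g\in\Gamma$ fixes $o$ and $wo$, then $w^{-1}g^{-1}wg$ lies in $N_1$ and fixes $o$, so it is trivial. Hence $g$ fixes $w^2o$ as well. This contradicts the fact that the geodesic from $wo$ to $o$ is good.
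\end{proof}

A \emph{rigid table} on $A\times B$ is a set of relations $yx=x^\ast y^\ast$, one for each $(x,y)\in A\times B$, such that $(x,y)\mapsto(x^\ast,y^\ast)$ is a permutation of $A\times B$, the map $x\mapsto x^\ast$ is bijective for each $y$, and the map $y\mapsto y^\ast$ is bijective for each $x$. Rigid tables on $X\times Y$ are exactly the presentations of rigid $2$-monoids with these alphabets; see \cite[Section~3]{LV}. If $X\times Y$ is partitioned into rectangles and each is given a rigid table, then the union is a rigid table.

We shall fix a few rows and columns of a table so as to force faithfulness, and leave the rest free. This way of counting is due, in the setting of lattices, to \cite{LLM}.

\begin{proposition}\label{frame}
Let $m,n\geq9$, $X=\{x_1,\dots,x_m\}$ and $Y=\{y_1,\dots,y_n\}$. Every rigid table on $\{x_9,\dots,x_m\}\times\{y_9,\dots,y_n\}$ extends to the table of a faithful rigid $2$-monoid with alphabets $X$ and $Y$.
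\end{proposition}
\begin{proof}
For a permutation $\pi$ with support $A$, let $(y:\pi)$ denote the table on $A\times\{y\}$ with relations $yx=\pi(x)y$. Take the tables
$$(y_1:(x_3\,x_4\cdots x_m)),\qquad(y_2:(x_1\,x_3)),\qquad(y_4:(x_2\,x_3)),$$
together with the following table on $\{x_5,x_6\}\times\{y_7,y_8\}$:
$$y_7x_5=x_6y_8,\qquad y_7x_6=x_5y_8,\qquad y_8x_5=x_5y_7,\qquad y_8x_6=x_6y_7.$$
Take also the four tables obtained from these by exchanging $x$ with $y$ and $m$ with $n$. The eight rectangles are disjoint from one another and from the given one. On each remaining pair $(x,y)$, impose $yx=xy$.

The letters $y_1,y_2,y_4$ act on both $X$ and $X^{-1}$ by the three permutations displayed. These generate the diagonal copy of $\Sym(X)$. The letter $y_7$ acts as $(x_5\,x_6)$ on $X$ and trivially on $X^{-1}$. So $Y$ generates $\Sym(X)\times\Sym(X^{-1})$.

The letter $y_3$ fixes every neighbour of $o$ and commutes with $x_3$. The table $(x_4:(y_2\,y_3))$ gives $x_4^{-1}y_3x_4=x_4y_3x_4^{-1}=y_2$. Thus Lemma~\ref{criterion} applies with $(b,q,a,z)=(y_3,y_2,x_4,x_3)$, and $N_1$ is trivial. By symmetry, so is $N_2$.
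\end{proof}

The next count follows the classical one for Latin squares \cite[Chapter~17]{vLW}.

\begin{lemma}\label{count}
If $|A|=a$ and $|B|=b$, there are at least $(ab/e^3)^{ab}$ rigid tables on $A\times B$.
\end{lemma}
\begin{proof}
First choose the permutations $y\mapsto y^\ast$, one for each $x$. There are $(b!)^a\geq(b/e)^{ab}$ choices. Form the $a$-regular bipartite multigraph on two copies of $B$ with an edge from $y$ to $y^\ast$ for each pair $(x,y)$. To complete a rigid table is to label these edges by elements $x^\ast\in A$ so that the labels at each vertex are distinct.

By the van der Waerden bound of Egorychev and Falikman \cite[Chapter~12]{vLW}, an $r$-regular bipartite multigraph with $b$ vertices on each side has at least $r^bb!/b^b\geq(r/e)^b$ perfect matchings. Removing one matching for each label in turn gives at least $(a!)^be^{-ab}\geq(a/e^2)^{ab}$ labellings.
\end{proof}

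\begin{proof}[Proof of Theorem~\ref{B}]
Let $g(m,n)$ be the number of isomorphism classes and put $M=(m-8)(n-8)$. Proposition~\ref{frame} and Lemma~\ref{count} provide at least $(M/e^3)^M$ tables of faithful monoids. At most $2\,m!\,n!$ of them define any one monoid up to isomorphism. By Theorem~\ref{A}, non-isomorphic monoids among these have non-isomorphic groups. On the other hand, every $2$-monoid with alphabets $X$ and $Y$ is determined by a permutation of $X\times Y$. Hence
$$\frac{(M/e^3)^M}{2\,m!\,n!}\leq g(m,n)\leq(mn)!\qquad(m,n\geq9).$$
The logarithms of both bounds are asymptotic to $mn\log(mn)$.
\end{proof}

Direct products of faithful monoids are faithful, so Theorem~\ref{A} has examples in every even rank.

\section{Concluding remarks}

\begin{remark}{\em
Our proofs use only the homeomorphism supplied by Theorem~\ref{spatial}. So the classification statements also hold for the simple commutator subgroups of the groups $\G(S)$, and for the groupoids $\mathcal G(S)$.}
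\end{remark}

\begin{remark}{\em
The assumption that $S'$ is rigid cannot be dropped. Given a rigid $2$-monoid $S$ with alphabets of sizes $m$ and $n$, put $S'=\{s\colon d_1(s)\leq d_2(s)\}$ and measure degrees in the basis $(1,1),(0,1)$. This is a $2$-monoid with alphabets of sizes $mn$ and $n$. It has the same tiling space and the same groupoid as $S$, and so $\G(S')=\G(S)$.}
\end{remark}

\begin{remark}{\em
We have not classified the groups of all $k$-monoids. For rigid monoids that are neither faithful, nor products of free monoids, nor covered by Theorem~\ref{C}, we obtain only the invariants of Theorem~\ref{D}. We expect, but have not proved, that the proportion of rigid $2$-monoids that are faithful tends to $1$ as the alphabets grow at comparable rates.}
\end{remark}

\end{document}
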